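\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in, bottom=1.4in, left=1in, right=1in]{geometry}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\begin{center}
{\LARGE\bf A short proof for the Tur\'an numbers\\[4pt] of $P_5^2$ and $P_6^2$}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract}\ \
The square $P_k^2$ of the $k$-vertex path has vertices $v_1,\dots,v_k$, two of which are adjacent when their indices differ by one or two. Xiao, Katona, Xiao and Zamora found, for every $n$, the Tur\'an numbers $\ex(n,P_5^2)$ and $\ex(n,P_6^2)$ together with the extremal graphs. Their proof for $P_6^2$ first solves a second Tur\'an problem, for the flattened tetrahedron. We give a short direct proof. Apart from exceptions on at most six vertices, every $P_6^2$-free graph with at least $\lfloor (n+1)^2/4\rfloor-1$ edges splits into an independent set and a $P_4$-free graph. This follows by removing a vertex of minimum degree and putting it back, and it gives the Tur\'an number and all extremal graphs at once. The same method settles $P_5^2$.\\
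{\bf Keywords}\ \ Tur\'an number, Square of a path, Extremal graphs, Minimum degree.

\section{Introduction}

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, $d(v)$ for the degree of a vertex $v$ in $G$, and $G[X]$ for the subgraph induced by $X\subseteq V(G)$. The graphs $K_1$ and $K_2$ count as stars. A graph is \emph{$H$-free} if no subgraph of it is isomorphic to $H$. The largest number of edges of an $H$-free graph with $n$ vertices is the Tur\'an number $\ex(n,H)$, and the graphs attaining it are \emph{extremal} for $H$.

The path on $k$ vertices is denoted by $P_k$ and its square by $P_k^2$. A copy of $P_k^2$ is specified by a sequence $(v_1,\dots,v_k)$ of distinct vertices in which every three consecutive terms form a triangle. For fixed $k\ge3$, the Erd\H{o}s--Stone--Simonovits theorem \cite{ESi,ESt} gives $\ex(n,P_k^2)=n^2/4+o(n^2)$. The exact value is $\lfloor n^2/4\rfloor$ for $k=3$ by Mantel \cite{MAN}, and also for $k=4$ and $n\ge4$ by Dirac \cite{DIR}. The next two cases are due to Xiao, Katona, Xiao and Zamora \cite{XKXZ}, whose names for the constructions we keep.

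\begin{definition}
Start with $K_{i,n-i}$ and insert edges into its class of size $i$. Inserting a maximum matching gives $E_n^i$. If $3\mid i$, covering this class by disjoint triangles gives $H_n^i$. If $1\le j\le i$ and $3\mid(i-j)$, covering it by a $j$-vertex star and $(i-j)/3$ triangles, all disjoint, gives $F_n^{i,j}$.
\end{definition}

\begin{theorem}[\textbf{Xiao, Katona, Xiao and Zamora} \cite{XKXZ}]\label{P5}
For $n\ge5$ we have $\ex(n,P_5^2)=\lfloor (n^2+n)/4\rfloor$. The extremal graphs are $E_n^{\lceil n/2\rceil}$ and, in addition, $E_n^{(n-1)/2}$ if $n\equiv1\pmod 4$, $E_n^{n/2+1}$ if $n\equiv2\pmod4$, and $K_4$ with a pendant edge if $n=5$.
\end{theorem}

(The statement in the arXiv version of \cite{XKXZ} omits $E_n^{n/2+1}$, although $E_6^4$ appears in the proof there.) For $P_6^2$, put
\[
q(n)=\left\lfloor\frac{(n+1)^2}{4}\right\rfloor=\left\lfloor\frac{n^2}{4}\right\rfloor+\left\lceil\frac n2\right\rceil=\max_{i\in\mathbb Z}\ i(n+1-i).
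\]

\begin{theorem}[\textbf{Xiao, Katona, Xiao and Zamora} \cite{XKXZ}]\label{P6}
For $n\ne5$,
\[
\ex(n,P_6^2)=\begin{cases}q(n)-1,& n\equiv1,2,3\pmod6,\\ q(n),& n\equiv0,4,5\pmod 6.\end{cases}
\]
For $n\ge6$ the extremal graphs are exactly those in the table, where $j$ ranges over all values allowed by Definition 1.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
n\bmod 6&0&1&2&3&4&5\\ \hline
&H_n^{n/2}&F_n^{(n+1)/2,\,j}&F_n^{n/2,\,j}&F_n^{(n+1)/2,\,j}&H_n^{n/2+1}&H_n^{(n+1)/2}\\
&&H_n^{(n-1)/2}&F_n^{n/2+1,\,j}&H_n^{(n+3)/2}&&
\end{array}
\]
\end{theorem}

The proof of Theorem \ref{P6} in \cite{XKXZ} depends on whether the graph contains the flattened tetrahedron $T$, a triangle with a further triangle built on each side. The value of $\ex(n,T)$ and the extremal graphs for $T$ are found first, by two inductions that each treat four residue classes. Two more inductions, from $n-6$ to $n$, then deal with $P_6^2$, and the extremal graphs for $n=6,\dots,11$ are worked out one by one. Yuan \cite{YUAN} later solved the problem for all powers of paths using a deep theorem of Simonovits, but only for sufficiently large $n$. Theorem \ref{P6} has since been applied to the prism \cite{HLF} and to counting triangles in $P_6^2$-free graphs \cite{WG}. We know of no proof besides the original one that covers every $n$.

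We deduce Theorem \ref{P6} from a stronger statement in which no residue classes occur.

\begin{definition}
An \emph{$\ell$-partition} of $G$ is a partition $(X,Y)$ of $V(G)$ such that $G[X]$ is $P_\ell$-free, $Y$ is independent and $|Y|\ge2$.
\end{definition}

\begin{theorem}\label{S}
Let $G$ be a $P_6^2$-free graph with $n\ge5$ vertices and at least $q(n)-1$ edges. Then $G$ has a $4$-partition, unless $n\le6$ and $K_5\subseteq G$.
\end{theorem}

The point of the bound $q(n)-1$ is that it always survives the removal of a vertex of minimum degree. Graphs of large minimum degree therefore need no separate argument, and one induction, starting from the trivial case $n=5$, is enough. The graph $T$ plays no part (we do not reprove the results about it), and no earlier theorem is used.

Removing and reinserting a vertex of minimum degree is a classical way to prove Tur\'an's theorem and its extensions; see \cite{DIR} and \cite[Chapter IV]{BOL}. In \cite{XKXZ} this method is applied to $T$-free graphs, including, when $4\mid n$, those with one edge fewer than the maximum. Our contribution is to choose an induction hypothesis with which it works directly for $P_6^2$.

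\section{Proofs of the main results}

If $v$ has minimum degree in an $n$-vertex graph $G$, then $d(v)\le 2e(G)/n$, and so
\begin{equation}\label{avg}
e(G-v)\ge\frac{n-2}{n}\,e(G).
\end{equation}
We also need two simple facts, both of which are used in \cite{XKXZ}.

\begin{lemma}\label{easy}
Let $k\in\{5,6\}$.

(a) A graph with a $(k-2)$-partition is $P_k^2$-free.

(b) In a $P_k^2$-free graph, a vertex outside a copy of $K_{k-1}$ has at most one neighbor in it.
\end{lemma}

\begin{proof}
(a) Let $(X,Y)$ be the partition and suppose that $(v_1,\dots,v_k)$ is a copy of $P_k^2$. Among any three consecutive terms at most one lies in $Y$. Hence at most two terms lie in $Y$, and they are not consecutive. The other terms, taken in order, form a path in $G[X]$ with at least $k-2$ vertices, a contradiction.

(b) Otherwise the vertex, followed by two of its neighbors in the clique and then by the rest of the clique, is a copy of $P_k^2$.
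\end{proof}

\subsection{The Tur\'an number and the extremal graphs for $P_5^2$}

This case shows the method in its simplest form. It is not needed for $P_6^2$.

\begin{proof}[Proof of Theorem \ref{P5}]
Let $g(n)=\lfloor(n^2+n)/4\rfloor$. An $n$-vertex graph with a $3$-partition $(X,Y)$ is a subgraph of $E_n^i$, where $i=|X|$. With $t=2i-n$ we have
\begin{equation}\label{E}
e(E_n^i)=i(n-i)+\left\lfloor\frac i2\right\rfloor=\left\lfloor\frac{n^2+n-t(t-1)}4\right\rfloor\le g(n).
\end{equation}
Equality holds exactly when $t\in\{0,1\}$, or when $t\in\{-1,2\}$ and $n\equiv1,2\pmod4$. This gives the graphs $E_n^i$ listed in the theorem, and they are $P_5^2$-free by Lemma \ref{easy}(a). By Lemma \ref{easy}(b), a $P_5^2$-free graph on five vertices containing $K_4$ has at most $7=g(5)$ edges. Equality holds only for $K_4$ with a pendant edge, which is indeed $P_5^2$-free. So it suffices to prove the following by induction on $n$.

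\emph{A $P_5^2$-free graph $G$ with $n\ge4$ vertices and at least $g(n)$ edges has a $3$-partition, unless $n\le5$ and $K_4\subseteq G$.}

Assume that $G$ is not one of the exceptions. If $n=4$, let $Y$ consist of two nonadjacent vertices. If $n\ge5$, take a vertex $v$ of minimum degree. By \eqref{avg},
\[
e(G-v)\ge\frac{n-2}{n}\cdot\frac{n^2+n-2}{4}=\frac{n^2-n}{4}-1+\frac1n>g(n-1)-1,
\]
so $e(G-v)\ge g(n-1)$. If $G-v$ were an exception, then $n=6$ and $K_4\subseteq G$, and Lemma \ref{easy}(b) would give $e(G)\le6+2+1<10=g(6)$. Thus $G-v$ has a $3$-partition $(X,Y)$. By \eqref{E}, all edges between $X$ and $Y$ are present, and $G[X]$ is a matching that misses at most one vertex of $X$.

If $v$ has no neighbor in $Y$, add it to $Y$. Otherwise take a neighbor $y\in Y$ of $v$ and any $y'\in Y\setminus\{y\}$. If $v$ were adjacent to an end $x_1$ of a matching edge $x_1x_2$, then $(v,y,x_1,x_2,y')$ would be a copy of $P_5^2$. So the only possible neighbor of $v$ in $X$ is the unmatched vertex, and we can add $v$ to $X$.
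\end{proof}

\subsection{The Tur\'an number and the extremal graphs for $P_6^2$}

Every component of a $P_4$-free graph is a triangle or a star. Given a $4$-partition $(X,Y)$ of an $n$-vertex graph $G$, let $i=|X|$, let $s$ be the number of star components of $G[X]$, and let $m$ be the number of nonadjacent pairs in $X\times Y$. Then $G[X]$ has $i-s$ edges, so
\begin{equation}\label{count}
e(G)=i(n+1-i)-m-s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{S}]
We use induction on $n$, assuming that $G$ is not one of the exceptions. If $n=5$, let $Y$ consist of two nonadjacent vertices. If $n\ge6$, take a vertex $v$ of minimum degree. Since $q(n)-1\ge(n^2+2n-4)/4$, inequality \eqref{avg} gives
\[
e(G-v)\ge\frac{n-2}{n}\cdot\frac{n^2+2n-4}{4}=\frac{n^2}{4}-2+\frac2n>q(n-1)-2,
\]
so $e(G-v)\ge q(n-1)-1$. If $G-v$ were an exception, then $n=7$ and $K_5\subseteq G$, and Lemma \ref{easy}(b) would give $e(G)\le10+2+1<15=q(7)-1$. Thus $G-v$ has a $4$-partition $(X,Y)$. Let $i,m,s$ be its parameters. By \eqref{count},
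\[
q(n-1)-1\le e(G-v)=i(n-i)-m-s\le q(n-1)-m-s,
\]
and hence $m+s\le1$.

If $v$ has no neighbor in $Y$, add it to $Y$. Otherwise we show that $G[X\cup\{v\}]$ is $P_4$-free, so that $v$ can be added to $X$.

\textbf{Case 1}.\ \ $m=0$ and $s\le1$. Take a neighbor $y\in Y$ of $v$ and any $y'\in Y\setminus\{y\}$. If $v$ were adjacent to an end $x_1$ of a path $x_1x_2x_3$ in $G[X]$, then
\begin{equation}\label{copy}
(v,\,y,\,x_1,\,x_2,\,y',\,x_3)
\end{equation}
would be a copy of $P_6^2$. So $v$ has no neighbor in any triangle of $G[X]$. If $G[X]$ has a star component with at least three vertices, then $v$ is adjacent to none of its leaves, and adding $v$ creates no $P_4$. A smaller star together with $v$ has too few vertices to contain $P_4$. Thus $G[X\cup\{v\}]$ is $P_4$-free.

\textbf{Case 2}.\ \ $m=1$ and $s=0$. Let $x_0\in X$ and $y_0\in Y$ be the nonadjacent pair. Now $G[X]$ consists of triangles, so $i\ge3$. Moreover,
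\[
d(v)=e(G)-e(G-v)\ge\bigl(i(n+1-i)-1\bigr)-\bigl(i(n-i)-1\bigr)=i.
\]
The vertex $y_0$ has only $i-1$ neighbors in $G-v$, while $d(y_0)\ge d(v)\ge i$. Hence $y_0$ is adjacent to $v$.

Suppose that $v$ has a neighbor $x_1\in X\setminus\{x_0\}$. Label its triangle $x_1x_2x_3$ so that $x_2\ne x_0$. Then \eqref{copy}, with $y=y_0$ and any $y'\in Y\setminus\{y_0\}$, is again a copy of $P_6^2$. So $v$ has no such neighbor, and since $d(v)\ge3$, it has a neighbor $y\in Y\setminus\{y_0\}$. If $v$ were adjacent to $x_0$, whose triangle is $x_0x'x''$, say, then
\[
(v,\,x_0,\,y,\,x',\,x'',\,y_0)
\]
would be a copy of $P_6^2$. Thus $v$ has no neighbor in $X$ at all, and $G[X\cup\{v\}]$ is $P_4$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P6}]
For $n\le4$ the formula equals $\binom n2$, as it should. Let $n\ge6$. We first maximize $e(G)$ over the graphs with a $4$-partition. Write \eqref{count} as
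\[
e(G)=q(n)-r-m-s,\qquad\text{where } r=\left\lfloor\frac{(2i-n-1)^2}{4}\right\rfloor.
\]
Here $r=0$ if and only if $2i\in\{n,n+1,n+2\}$, and $r=1$ if and only if $2i\in\{n-1,n+3\}$. Also, $s=0$ requires $6\mid 2i$.

If $n\equiv0,4,5\pmod6$, exactly one of $n,n+1,n+2$ is a multiple of $6$. The maximum is $q(n)$, and it is attained only when $r=m=s=0$, that is, by $H_n^i$ with $2i$ equal to this multiple.

If $n\equiv1,2,3\pmod6$, none of $n,n+1,n+2$ is a multiple of $6$, so $r+s\ge1$. The maximum is $q(n)-1$, and it is attained exactly when $m=0$ and $(r,s)$ is $(0,1)$ or $(1,0)$. The first choice gives the graphs $F_n^{i,j}$ with $2i\in\{n,n+1,n+2\}$. The second gives $H_n^{(n-1)/2}$ for $n\equiv1$, nothing for $n\equiv2$, and $H_n^{(n+3)/2}$ for $n\equiv3\pmod6$.

These are the graphs in the table, and they are $P_6^2$-free by Lemma \ref{easy}(a). Consequently an extremal graph for $P_6^2$ has at least $q(n)-1$ edges. For $n=6$ it has at least $q(6)=12$ edges, so it contains no $K_5$ by Lemma \ref{easy}(b). By Theorem \ref{S} it has a $4$-partition, and it is therefore one of the graphs just found.
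\end{proof}

\section{Open problems}

For fixed $k\ge5$ and sufficiently large $n$, Yuan \cite{YUAN} proved that
\[
\ex(n,P_k^2)=\max_{0\le i\le n}\left\{i(n-i)+\ex\bigl(i,P_{\lfloor 2k/3\rfloor}\bigr)\right\},
\]
which confirms the upper bound conjectured in \cite{XKXZ} in that range. He also pointed out that a clique with a pendant edge can do better for small $n$, and asked for the exact value for all $n$. For $k=7$ the formula says that $\ex(n,P_7^2)=\ex(n,P_6^2)$. This fails at $n=7$, where $K_6$ with a pendant edge is $P_7^2$-free and has $16$ edges. The first case of Yuan's question thus includes the following.

\begin{problem}
Find the least $n_0$ such that $\ex(n,P_7^2)=\ex(n,P_6^2)$ for all $n\ge n_0$.
\end{problem}

The removal step in the proof of Theorem \ref{S} does not depend on the forbidden graph, so it applies to $P_7^2$ unchanged. The base case and the reinsertion step would need new arguments.

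\end{document}
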